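\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}

\begin{document}
\title{The Frobenius Problem in a Free Monoid: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Frobenius problem in a free monoid asks for the longest word that is not
a concatenation of words from a given finite set $S$. Kao, Shallit, and Xu
found the exact worst case, which is exponential, when the words of $S$ have
two lengths. We give a short, self-contained proof. Its main step is an
invariant: along a suitable periodic word, every cut made by a factorization
lies in a numerical semigroup with two generators. We also give a short proof
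of their exact formula for the state complexity of a second example.
\end{abstract}

\section{Introduction}

Let $a,b\geq 2$ be coprime integers, and write $\langle a,b\rangle$ for the set
of their non-negative integer linear combinations. The largest integer outside
this set is the {\it Frobenius number}
\begin{equation}
g(a,b)=ab-a-b; \label{g2}
\end{equation}
see, for example, \cite{RA}.

Kao, Shallit, and Xu \cite{KSX} posed the corresponding question for words. Let
$\Sigma$ be a finite alphabet containing the letter $\zero$, and let
$S\subseteq\Sigma^*$ be finite. Call a word {\it omitted} if it is not in $S^*$.
If $S^*$ is co-finite, how long can an omitted word be? Their main result shows
that the quadratic growth in (\ref{g2}) becomes exponential.

\begin{theorem}[Kao, Shallit, and Xu]\label{main}
Let $1<m<n$ be coprime, and put $l=m|\Sigma|^{n-m}+n-m$.
\begin{itemize}
\item[(a)] If $S\subseteq\Sigma^m\cup\Sigma^n$ and $S^*$ is co-finite, then
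$S^*\neq\Sigma^*$, and no omitted word is longer than $g(m,l)$.
\item[(b)] Some such $S$ omits a word of length $g(m,l)$.
\end{itemize}
\end{theorem}

Theorems 20 and 23 of \cite{KSX} give this for $0<m<n<2m$, with an explicit set
in (b). (These inequalities force $m>1$, and co-finiteness forces
$\gcd(m,n)=1$.) The extension to all $n$ is also theirs; see Xu's thesis
\cite{Xu09} and \cite[Section 5]{Xu10}. It uses the multi-shift de Bruijn
sequences studied in \cite{Xu10,KX}. Later, Mika and Szyku{\l}a \cite{MS}
obtained exponentially long omitted words from much smaller sets $S$. Their
construction goes through set rewriting systems and does not give the sharp
bound above.

Our goal is a simpler proof of Theorem~\ref{main}, for all $n$, and with the
original explicit set when $n<2m$. There are two changes.

\begin{itemize}
\item The hardest step in \cite{KSX} is Lemma 22, which shows that certain words
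built from copies of an omitted word $\tau$ are again omitted. It is an
induction on the number of copies, and it needs an auxiliary family of shifted
words, a refactorization and cancellation, and a case analysis. We replace all
of this with one invariant of a single factorization (Lemma~\ref{cuts}).

\item The upper bound in \cite{KSX} rests on Proposition 17 and Lemmas 18 and 19.
We get it by twice lengthening a longest omitted word. This needs no
decomposition into blocks of lengths $n-m$ and $2m-n$, so the hypothesis $n<2m$
plays no role.
\end{itemize}

We keep from \cite{KSX} the extremal example, the intermediate goal
$\Sigma^m\cup\Sigma^l\subseteq S^*$, and the pigeonhole principle on words of
length $n-m$. Lemma~\ref{window} below is implicit there as well. Our
comparisons and theorem numbers refer to the arXiv version of \cite{KSX}; we
were not able to consult the full texts of the conference version and of
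\cite{Xu09}. We claim novelty only for proofs. The only outside facts used are
(\ref{g2}) and, when $n>2m$, Euler's theorem on closed walks.

\section{Longest word omitted}

In this section we prove Theorem~\ref{main}. Fix coprime $1<m<n$ and put
$$d=n-m,\qquad q=|\Sigma|^d,\qquad l=mq+d .$$
All congruences are modulo $m$. Since $l\equiv n$, we have $\gcd(m,l)=1$.

A factor of a word starts at {\it offset} $i$ if $i$ letters precede it. Among
the factors starting at offsets $0,m,2m,\ldots$, we call those of length $n$
{\it windows} and those of length $d$ {\it labels}. Thus each window begins with
one label and ends with the next. A word of length $l$ has $q$ windows and
$q+1$ labels. The terms of a factorization over $S$ are its {\it pieces}.

\begin{lemma}\label{window}
Suppose $\Sigma^m\subseteq S\subseteq\Sigma^m\cup\Sigma^n$ and $|w|\equiv n$.
Then $w\in S^*$ if and only if some window of $w$ is in $S$.
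\end{lemma}

\begin{proof}
Since $|w|\not\equiv0$, any factorization of $w$ has a piece of length $n$, and
the first such piece is a window. Conversely, the parts of $w$ before and after
a window have lengths divisible by $m$, so they are in $S^*$.
\end{proof}

We begin with the upper bound.

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Single letters are omitted, so there is a longest omitted word $z$. For
$x\in\Sigma^m$, the longer word $x\zero^dz$ has a factorization. Its first piece
is not $x\zero^d$, because $z\notin S^*$, so it is $x$. Hence
$\Sigma^m\subseteq S$.

Suppose a word of length $l$ is omitted, and let $w$ be a longest omitted word
with $|w|\equiv n$. It has more than $q$ labels, so two are equal:
$$w=uyv=u'yv',\qquad |y|=d,\qquad |u|<|u'|,\qquad |u|\equiv|u'|\equiv0 .$$
Consider the longer word $u'yv$, whose length is also $\equiv n$. A window of it
starting before offset $|u'|$ ends by offset $|u'|-m+n=|u'y|$, so it lies in
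$u'y$. Every other window lies in $yv$. In both cases it is a window of $w$. By
Lemma~\ref{window}, $u'yv$ is omitted, contrary to the choice of $w$.

Thus $\Sigma^m\cup\Sigma^l\subseteq S^*$, and $S^*$ contains every word whose
length is in $\langle m,l\rangle$.
\end{proof}

Next comes the invariant that gives the lower bound.

\begin{lemma}\label{cuts}
Suppose $\Sigma^m\subseteq S\subseteq\Sigma^m\cup\Sigma^n$ and $\lambda\equiv n$.
Let $\tau_0,\tau_1,\ldots$ be omitted words of length $\lambda-m$, and let
$u_0,u_1,\ldots\in\Sigma^m$. If a prefix of $\tau_0u_0\tau_1u_1\cdots$ is in
$S^*$, then its length is in $\langle m,\lambda\rangle$.
\end{lemma}

\begin{proof}
It suffices to show that a piece starting at an offset $a\lambda+bm$, with
$a,b\geq0$, ends at an offset of the same form. This is clear for a piece of
length $m$. A piece of length $n$ is not a window of $\tau_a$, by
Lemma~\ref{window}. Since $\tau_a$ starts at offset $a\lambda$, this forces
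$bm+n>\lambda-m$. But $bm+n\equiv\lambda$, so $bm+n=\lambda+cm$ with $c\geq0$,
and the piece ends at offset $(a+1)\lambda+cm$.
\end{proof}

For the example we need a word $\tau$ of length $l-m$ whose $q$ labels
$y_0,\ldots,y_{q-1}$ are distinct. If $n<2m$, we follow \cite{KSX}: list
$\Sigma^d$ in lexicographic order and put
$$\tau=y_0\,\zero^{m-d}\,y_1\,\zero^{m-d}\cdots\zero^{m-d}\,y_{q-1}.$$
The windows of this word form the set called $T(m,n)$ there.

If $n>2m$, we use the construction of de Bruijn and Good, as in \cite{Xu10}.
Regard each word of $\Sigma^d$ as an arc from its prefix of length $d-m$ to its
suffix of that length. All indegrees and outdegrees equal $|\Sigma|^m$, and the
digraph is strongly connected, since appending blocks of $m$ letters can
produce any suffix. By Euler's theorem, such a digraph has a closed walk
$y_0,\ldots,y_{q-1}$ using each arc once. Let $\tau$ be $y_0$ followed by the
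last $m$ letters of each of $y_1,\ldots,y_{q-1}$.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $T$ be the set of windows of $\tau$, and let $S=\Sigma^m\cup(\Sigma^n-T)$.
A word of $T$ that begins with $y_i$ ends with $y_{i+1}$. So if all windows of a
word of length $l$ were in $T$, its $q+1$ labels would have strictly increasing
indices in $\{0,\ldots,q-1\}$, which is impossible. By Lemma~\ref{window},
$\Sigma^l\subseteq S^*$. Hence $S^*$ contains every word longer than $g(m,l)$.

The same lemma shows that $\tau$ is omitted. By Lemma~\ref{cuts} with
$\lambda=l$, so is the prefix of $\tau\zero^m\tau\zero^m\cdots$ of length
$g(m,l)$.
\end{proof}

This completes the proof of the main theorem. For a binary alphabet and odd
$n\geq5$, the choice $m=(n+1)/2$ gives the omitted words of length
$\Omega(n^22^{n/2})$ found in \cite{KSX}.

\begin{example}
For the binary example of \cite{KSX}, with $m=3$ and $n=5$, we have
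$\tau=\mathtt{00001010011}$ and $l=14$. Every cut in a factorization of a prefix
of $\tau\mathtt{000}\tau\mathtt{000}\cdots$ lies in $\langle3,14\rangle$. So the
lengths of omitted words are exactly $1,2,4,5,7,8,10,11,13,16,19,22,25$.
\end{example}

The invariant also describes the omitted words of every co-finite example. As
we recall it, Xu's thesis \cite{Xu09} expresses their maximum length through
longest paths in a graph of words. No graph is needed in the following form.

\begin{corollary}
Suppose $S\subseteq\Sigma^m\cup\Sigma^n$ and $S^*$ is co-finite. Among the
omitted words of length $\equiv n$, let $W$ be the set of the longest ones, and
let $\lambda-m$ be their length. Then $\Sigma^N\subseteq S^*$ if and only if
$N\in\langle m,\lambda\rangle$, and the set of longest omitted words is
$(W\Sigma^m)^{m-2}W$.
\end{corollary}

\begin{proof}
Words of length $n\bmod m$ are omitted, so $W$ is nonempty. We showed above that
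$\Sigma^m\subseteq S$, and $\Sigma^\lambda\subseteq S^*$ by the choice of
$\lambda$. With Lemma~\ref{cuts}, this gives the first claim.

Write a word of length $g(m,\lambda)=(m-1)\lambda-m$ as
$\tau_0u_0\tau_1\cdots\tau_{m-2}$, with $|\tau_a|=\lambda-m$ and $|u_a|=m$. If
every $\tau_a$ is in $W$, the word is omitted, by Lemma~\ref{cuts}. If some
$\tau_a$ is in $S^*$, so is the whole word, since the parts on either side of
$\tau_a$ have lengths divisible by $\lambda$.
\end{proof}

In the extremal example, an omitted word of length $l-m$ must have labels
$y_0,\ldots,y_{q-1}$ in order and all its windows in $T$. So $W=\{\tau\}$, and
we recover the description $(\tau\Sigma^m)^{m-2}\tau$ of the longest omitted
words stated in \cite[Section 5]{Xu10}.

\section{State complexity}

In this section, which is independent of the previous one, we consider the
other analogue of $g$ studied in \cite{KSX}: the number ${\rm sc}(S^*)$ of
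states in the minimal complete DFA for $S^*$. For $t\geq2$, their example is
$$S_t=\{\zero,\ \zero\one^{t-1}\zero\}\ \cup\
\{\one^a\zero\one^{t-a}\ :\ 0<a<t\}.$$
They state the formula below as their Theorem 7, and prove the weaker bound
$2^{t-2}$ in its place. As they do, we use an NFA with $3t-1$ states, reach a
large set of states, and then prune it. Numbering the states by integers makes
the exact count short.

\begin{theorem}
${\rm sc}(S_t^*)=3t2^{t-2}+2^{t-1}$.
\end{theorem}

\begin{proof}
Write $[i,j]$ for an interval of integers. Take the NFA with states
$[1-t,t-1]\cup\{p_0,\ldots,p_{t-1}\}$, with $0$ as its only initial and final
state, and with transitions
\begin{align*}
\text{on }\one:&\quad i\to i+1\ \ (i<t-1),\qquad p_c\to p_{c+1}\ \ (c<t-1);\\
\text{on }\zero:&\quad i\to i-t\ \ (i>0),\qquad 0\to0,\qquad 0\to p_0,\qquad
p_{t-1}\to0 .
\end{align*}
The paths from $0$ to their first return to $0$ spell exactly the words of
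$S_t$, so this NFA accepts $S_t^*$. We claim that the following sets, where
$0\leq c<t$, represent the states of the minimal DFA:
\begin{itemize}
\item[(A)] $X$, with $X\subseteq[1-t,-1]$;
\item[(B)] $\{c\}\cup X$, with $X\subseteq[c-t+2,c-1]$;
\item[(C)] $\{c,p_c\}\cup X$, with $X\subseteq[c-t+1,c-1]$.
\end{itemize}
There are $2^{t-1}+t2^{t-2}+t2^{t-1}$ of them, as required.

\medskip
{\it Every reachable set is equivalent to a listed set.} The integers in a
reachable set differ by less than $t$. The set contains at most one $p_c$, and
in that case its largest integer is $c$. Indeed, these properties hold initially
and after any $\zero$, and reading $\one$ preserves them. So a reachable set that
is not listed consists of integers only, has a largest element $c\geq0$, and
contains $c-t+1$. Adding $p_c$ gives an equivalent set of type (C), because the
language $\one^{t-1-c}\zero S_t^*$ accepted from $p_c$ is contained in the
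language $\one^{t-1-c}S_t^*$ accepted from $c-t+1$.

\medskip
{\it The listed sets are inequivalent.} Each integer state $i$ accepts a word
that no other state accepts, namely $\one^{-i}$ if $i\leq0$, and
$\zero\one^{t-i}$ if $i>0$. It remains to separate a set of type (B) from its
union with $p_c$. The word $\one^{t-1-c}\zero$ does this, since it is accepted
from $p_c$ and $c-t+1$ only.

\medskip
{\it The listed sets are reachable.} On $V=[1-t,0]\cup\{p_0\}$, the word
$\alpha=\one^{t-1}\zero$ induces exactly the transitions
$$0\to-1\to\cdots\to1-t\to0,\qquad 1-t\to p_0\to0 .$$
This is Wielandt's digraph \cite{W}. It is strongly connected and has cycles of
the coprime lengths $t$ and $t+1$ through $0$. So a large power of $\alpha$ takes
$\{0\}$ to $V$. The word $\beta=\one^t\zero$ deletes $0$ and $p_0$ from a subset
of $V$, and fixes the negative states.

Given $X\subseteq[1-t,-1]$, let $\gamma_j=\alpha$ if $-j\in X$, and
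$\gamma_j=\beta\alpha$ otherwise. Starting from $V$, read the $t-1$ blocks
$\gamma_{t-1},\ldots,\gamma_1$. Just before each block, one of the original
$t-1$ negative states is at $1-t$, so $0$ and $p_0$ are present after each block.
Hence $-1$ is present after $\gamma_j$ exactly when $-j\in X$, and the remaining
$j-1$ blocks move it to $-j$. We therefore reach $\{0,p_0\}\cup X$.

From these sets, $\one^c$ gives all sets of type (C), and $\beta$ gives all sets
of type (A). From the sets of type (A) containing $-1$, the words $\one^{c+1}$
give all sets of type (B).
\end{proof}

\section{Conclusion}

For words of two lengths, the classical Frobenius number appears in the answer
for a direct reason. When $S^*$ is co-finite and $m>1$, the lengths at which it
omits nothing form a semigroup $\langle m,\lambda\rangle$, and the prefixes of
one periodic word supply an omitted word of every other length. The main theorem
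then says that the largest possible $\lambda$ is $m|\Sigma|^{n-m}+n-m$. We do not
know a comparable description for words of three or more lengths.

\end{document}
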